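\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\eps}{\varepsilon}

\title{Total variation bounds from Wasserstein bounds:\\
a short proof of the Madras--Sezer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madras and Sezer bounded the total variation distance of a Markov chain from equilibrium by a power of its Wasserstein distance one step earlier. We derive both parts of their theorem in a few lines from one pointwise inequality. The proof uses neither transition densities nor an optimal coupling, and it gives a smaller constant. We also revisit their application to random logistic maps. Its published proof fails for part of the parameter range, and we supply a proof for the whole range.
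\end{abstract}

\section{Introduction}

On a continuous state space, two copies of a Markov chain driven by the same noise often approach each other without ever meeting. This yields bounds on the Wasserstein distance $\dw$ from the stationary distribution $\pi$; see \cite{DF,St}. To control the total variation (TV) distance $\dtv$, one also needs nearby states to have similar transition laws. The one-shot coupling of Roberts and Rosenthal \cite{RR} exploits this property at the final step.

Madras and Sezer \cite[Theorem 12]{MS} made this into a general theorem with two parts. Part (a) treats kernels $P$ for which $x\mapsto P(x,\cdot)$ is Lipschitz in TV. Part (b) lets the Lipschitz constant blow up where $\pi$ has little mass, and concludes that
\[
\dtv(\mu P^n,\pi)\le C\,[\dw(\mu P^{n-1},\pi)]^{q/(q+1)} .
\]
Their proof starts with an integral estimate for transition densities and applies it to an optimal coupling. It then splits the integral at a threshold, minimizes over the threshold, and treats separately the case in which the minimizer is inadmissible. Qin \cite[Theorem 1.3.3]{Qin} reproves part (a) by following an optimal coupling with a maximal coupling. Part (a) is also known to express the fact that $P$ maps bounded functions to Lipschitz functions; compare \cite[Appendix B.1]{BMW}. We know of no other proof of part (b).

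We obtain both parts by integrating the inequality
\begin{equation}\label{key}
tD\le hD+(t-h)_+\qquad(0\le D\le1),
\end{equation}
which is familiar from the Neyman--Pearson lemma and the bathtub principle \cite[Theorem 1.14]{LL}. The number $t$ plays the role of the threshold in \cite{MS}. We choose it in terms of the TV discrepancy itself, so that the error term is absorbed by the left-hand side.

Section \ref{s:metrics} fixes notation. Section \ref{s:main} contains the main theorem (Theorem \ref{t:main}) and its entire proof. The rest of the paper concerns the following application.

\begin{example}[Random logistic map]
Fix $a>1/2$, put $Q(x)=4x(1-x)$, and let
\[
X_0=x,\qquad X_n=V_nQ(X_{n-1}),
\]
where the $V_n$ are independent $\operatorname{Beta}(a+\frac12,a-\frac12)$ variables. The law $\pi=\operatorname{Beta}(a,a)$ is stationary for this chain \cite{CL}. The next statement is Theorem 1 of \cite{MS}.
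\end{example}

\begin{theorem}\label{t:log}
For each $a>1/2$ there is a constant $C_a$ such that, for all $x\in(0,1)$ and $n\ge1$,
\[
\dtv(X_n,\pi)\le C_a\,[\dw(X_{n-1},\pi)]^{a/(a+1)} .
\]
\end{theorem}

For $a\ge3/2$ this follows quickly from Theorem \ref{t:main} (Section \ref{s:log}). For $a<3/2$, the Lipschitz estimate used in \cite{MS} is false, and Theorem \ref{t:main} does not apply. Section \ref{s:sing} proves Theorem \ref{t:log} in that range. That section repairs a gap and is longer than the argument it replaces. Nothing in it is needed for the main theorem.

\section{The two metrics}\label{s:metrics}

Let $(\chi,\rho)$ be a separable metric space; completeness will not be needed. All sets and functions are Borel, and $\nu f$ means $\int f\,d\nu$. For probability measures $\nu$ and $\pi$,
\[
\dtv(\nu,\pi)=\sup_S\,[\nu(S)-\pi(S)],\qquad
\dw(\nu,\pi)=\inf E\rho(X,Y),
\]
where the infimum runs over all couplings $X\sim\nu$, $Y\sim\pi$. A random variable inside either metric stands for its law. The definition of $\dw$ gives
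\begin{equation}\label{lip}
|\nu f-\pi f|\le \operatorname{Lip}(f)\,\dw(\nu,\pi)
\end{equation}
for bounded Lipschitz $f$. For a transition kernel $P$, we write
\[
\Delta(x,y)=2\,\dtv(P(x,\cdot),P(y,\cdot)).
\]
If $P(x,dz)=p(x,z)\lambda(dz)$, then $\Delta(x,y)=\int|p(x,z)-p(y,z)|\,\lambda(dz)$. This is the quantity that appears in the hypotheses of \cite{MS}.

\section{From Wasserstein bounds to total variation bounds}

\subsection{The main theorem}\label{s:main}

Let $P$ be a transition kernel on $\chi$ with stationary distribution $\pi$, and let $\mu$ be any initial distribution.

\begin{theorem}\label{t:main}
Let $n\ge1$ and $W=\dw(\mu P^{n-1},\pi)$.
\begin{enumerate}
\item[\rm(a)] If $\Delta(x,y)\le A\rho(x,y)$ for all $x,y$, then $\dtv(\mu P^n,\pi)\le AW/2$.
\item[\rm(b)] Suppose that a function $h>0$ and positive constants $B,q,\eps_0$ satisfy
\begin{align}
\Delta(x,y)&\le\frac{\rho(x,y)}{\max\{h(x),h(y)\}}&&(x,y\in\chi),\label{H1}\\
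\pi(h<\eps)&\le B\eps^q&&(0<\eps<\eps_0).\label{H2}
\end{align}
Then, with $B_*=\max\{B,\eps_0^{-q}\}$,
\begin{equation}\label{concl}
\dtv(\mu P^n,\pi)\le B_*^{1/(q+1)}\Bigl(\frac{q+1}{2q}\,W\Bigr)^{q/(q+1)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a set $S$ with $\delta:=\mu P^n(S)-\pi(S)>0$, and assume \eqref{H1}. For any coupling $X\sim\mu P^{n-1}$, $Y\sim\pi$, the variable $D=|P(X,S)-P(Y,S)|$ satisfies
\[
0\le D\le1,\qquad ED\ge\delta,\qquad h(Y)D\le\rho(X,Y)/2 .
\]
Take expectations in \eqref{key} with $h=h(Y)$, and then the infimum over couplings:
\begin{equation}\label{master}
t\delta\le \frac W2+\int(t-h)_+\,d\pi\qquad(t>0).
\end{equation}
Part (a) is the case $h\equiv t=1/A$. (Here $A>0$, since otherwise $D=0$.)

For (b), the bound $\pi(h<\eps)\le B_*\eps^q$ holds for every $\eps>0$, because its right-hand side is at least $1$ when $\eps\ge\eps_0$. Choose $t$ so that $B_*t^q=\delta$. Then
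\[
\int(t-h)_+\,d\pi=\int_0^t\pi(h<\eps)\,d\eps\le\frac{t\delta}{q+1}.
\]
So \eqref{master} gives $B_*^{-1/q}\delta^{(q+1)/q}=t\delta\le\frac{q+1}{2q}W$, which proves \eqref{concl}.
\end{proof}

\begin{remarks}
(1) Put $\theta=q/(q+1)$. The constant multiplying $W^\theta$ at the end of the proof in \cite{MS} is
\begin{equation}\label{CMS}
(2q)^{-\theta}\max\{(q+1)B^{1-\theta},\ B^{-\theta}\eps_0^{-q}\}.
\end{equation}
Ours is
\[
(2q)^{-\theta}\max\{(q+1)^\theta B^{1-\theta},\ (q+1)^\theta\eps_0^{-\theta}\},
\]
which is never larger. Indeed, our first entry is smaller than the first entry in \eqref{CMS}. Our second entry is the geometric mean of the two entries in \eqref{CMS}, with weights $\theta$ and $1-\theta$.

(2) The statement printed in \cite{MS} has $\eps_0^{-1/(q+1)}$ in place of $\eps_0^{-q}$ in \eqref{CMS}. This is a misprint, and the printed version is false. For a counterexample, take $\chi=\{0,1/32\}\subset\mathbb R$, let $P$ be the identity, and let $\mu$ and $\pi$ be the two point masses. The hypotheses hold with $h\equiv\eps_0=1/64$, $q=1$ and $B=4$. The TV distance is $1$, while the printed bound is $1/2$.

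(3) The factor $(q+1)/(2q)$ in \eqref{concl} cannot be reduced for any $q$. Give $\chi=\{(y,\pm y):\eta\le y\le1\}$ the $\ell^1$ metric, where $0<\eta<1$, and let $h(y,\pm y)=y$. Put $Z=\max\{\eta,U^{1/q}\}$, with $U$ uniform on $[0,1]$. Let $\pi$ and $\mu$ be the laws of $(Z,Z)$ and $(Z,-Z)$. Let $P(x,\cdot)$ be $\pi$ on the upper branch and $\mu$ on the lower branch. The hypotheses hold with $B=\eps_0=1$, and $\dtv(\mu P,\pi)=1$. On the other hand, $\dw(\mu,\pi)\le2EZ\to2q/(q+1)$ as $\eta\to0$.
\end{remarks}

\subsection{Example: Random logistic maps}\label{s:log}

From now on, $P$ is the logistic kernel, $\pi=\operatorname{Beta}(a,a)$, $s=a-\frac12$, and $V$ is a copy of $V_1$. For $r>0$, the density of $rV$ is
\begin{equation}\label{dens}
b_r(z)=K\,r^{-2s}z^s(r-z)^{s-1}\qquad(0<z<r),
\end{equation}
where $K$ depends only on $a$.

Under $\pi$, the variable $Q$ has density proportional to $r^{a-1}(1-r)^{-1/2}$. For $0<t\le 1$, the ratio $\pi(Q\le t)/t^a$ is therefore proportional to $\int_0^1v^{a-1}(1-tv)^{-1/2}dv$. It increases with $t$ and equals $1$ at $t=1$. Hence
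\begin{equation}\label{tail}
\pi(Q\le t)\le t^a\qquad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:log} for $a\ge3/2$]
We compare densities as in \cite{MS}. Let $0<r\le r'$. Since $s\ge1$, formula \eqref{dens} gives $b_{r'}\ge(r/r')^{2s}b_r$, so
\[
\dtv(rV,r'V)\le1-(r/r')^{2s}\le2s(1-r/r').
\]
As $Q$ is $4$-Lipschitz, \eqref{H1} holds on $\chi=(0,1)$ with $h=Q/(16s)$. By \eqref{tail}, \eqref{H2} holds with $q=a$, $B=(16s)^a$ and $\eps_0=1/(16s)$. Theorem \ref{t:main} gives the result with $C_a=(8s(a+1)/a)^{a/(a+1)}$.
\end{proof}

When $s<1$, formula \eqref{dens} gives $b_{r'}\le b_r$ on $(0,r)$ instead. Consequently
\begin{equation}\label{holder}
\dtv(rV,r'V)=\Pr\{V>r/r'\}\asymp(1-r/r')^s\qquad(0<r\le r'),
\end{equation}
where $\asymp$ denotes comparability up to constants depending only on $a$. Thus no positive $h$ satisfies \eqref{H1}, and Lemma 19 of \cite{MS} fails for $a<3/2$. Its proof treats $(r-z)^{a-3/2}$ as increasing in $r$.

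\section{Random logistic maps with unbounded noise density}\label{s:sing}

Assume that $1/2<a<3/2$, so that $0<s<1$. We let $P$ act on $[0,1]$. The letters $C$ and $c$ denote positive constants that depend only on $a$ and may change between occurrences. We shall often use two facts: $b_r$ is increasing on $(0,r)$, and $\Pr\{V\ge1-t\}\asymp t^s$ for $0<t\le1$.

We compensate for the weaker estimate \eqref{holder} by showing that the earlier steps have already smoothed the law of $X_{n-1}$. The notion of smoothness below is a local version of a criterion of Bogachev, Kosov and Zelenov \cite[Proposition 3.1]{BKZ}. Lemma \ref{l:interp} adapts the mollification argument behind their fractional Hardy--Landau--Littlewood inequality \cite[Theorem 3.2]{BKZ}.

For a compact interval $J$ of length $|J|>0$, let $MJ$ be the concentric interval of length $M|J|$.

\begin{definition}
Let $0<\delta\le1$, $0\le\gamma\le1$ and $M\ge1$. A function $f$ on $\mathbb R$ is \emph{$\delta$-oscillating on $J$} if $|f|\le1_J$ and $|\int_If|\le\delta|J|$ for every interval $I$. A probability measure $\nu$ on $[0,1]$ is \emph{$(\gamma,M)$-regular} if
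\[
|\nu f|\le M\delta^\gamma\,\nu(MJ)
\]
for all such $\delta$, $J$ and $f$ with $MJ\subset(0,1)$.
\end{definition}

If $f$ is $\delta$-oscillating on $J$ and $w\ge0$ is monotone on an interval $I\subset J$, then
\begin{equation}\label{mono}
\Bigl|\int_Ifw\Bigr|\le\delta|J|\sup_Iw .
\end{equation}
This follows by writing $w=\int_0^\infty1_{\{w>t\}}\,dt$.

We first deduce the theorem from three lemmas, which are proved afterwards.

\begin{proof}[Proof of Theorem \ref{t:log} for $a<3/2$]
Let $k=\lceil1/s\rceil$. Every probability measure is $(0,1)$-regular, and $1-(1-s)^k\ge1-e^{-1}>1/2$. Applying Lemma \ref{l:gain} $k$ times, we find $M=M(a)$ such that every measure of the form $\mu P^k$ is $(\frac12,M)$-regular. This includes $\pi$, and it includes the law of $X_{n-1}$ when $n-1\ge k$. For these $n$, Lemma \ref{l:interp} gives the theorem. For the finitely many remaining $n$, Lemma \ref{l:early} gives $\dw(X_{n-1},\pi)\ge c$ uniformly in $x$, and the bound $\dtv\le1$ suffices.
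\end{proof}

\begin{lemma}\label{l:gain}
If $\nu$ is $(\gamma,M)$-regular, then $\nu P$ is $(\gamma',M')$-regular, where $\gamma'=s+(1-s)\gamma$ and $M'$ depends only on $a$ and $M$.
\end{lemma}

\begin{proof}
We first show that $\sigma=\nu\circ Q^{-1}$ is $(\gamma,N)$-regular, with $N=4M$. Let $f$ be $\delta$-oscillating on $J$, where $4MJ\subset(0,1)$. Let $g(r)=(1\pm\sqrt{1-r})/2$ be either inverse branch of $Q$. On $2MJ$, the function $|g'|$ is monotone and varies by a factor of at most $\sqrt3<2$. Hence $Mg(J)\subset g(2MJ)$. By a change of variables and \eqref{mono}, the function $\frac12(f\circ Q)1_{g(J)}$ is $\delta$-oscillating on $g(J)$. Summing over the two branches gives $|\sigma f|\le2M\delta^\gamma\sigma(2MJ)$, as required.

Now let $f$ be $\delta$-oscillating on an interval $J$ with $9NJ\subset(0,1)$. Let $z_0$ be its centre and $\ell$ its length, and put $\lambda=\ell/z_0\le1/18$. Then $(\nu P)f=\sigma f_1+\sigma f_2$, where
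\[
f_1(r)=E[f(rV);\,V\ge1-\lambda],\qquad f_2(r)=E[f(rV);\,V<1-\lambda].
\]

The function $f_1$ vanishes outside $5J$, and $r\ge z_0/2$ on $5J$. Splitting at $V=1-\delta\lambda$ and using \eqref{mono}, we get, for $r\in5J$,
\[
|f_1(r)|\le\Pr\{V>1-\delta\lambda\}+\delta\ell\,b_r\bigl((1-\delta\lambda)r\bigr)\le C(\delta\lambda)^s .
\]
For every interval $I$, Fubini's theorem gives
\[
\Bigl|\int_If_1\Bigr|\le E[\delta\ell/V;\,V\ge1-\lambda]\le C\delta\ell\lambda^s .
\]
So $f_1/(C(\delta\lambda)^s)$ is $\delta^{1-s}$-oscillating on $5J$, and
\[
|\sigma f_1|\le CN\delta^{\gamma'}\lambda^s\sigma(5NJ)\le CN\delta^{\gamma'}\,\nu P(9NJ).
\]
For the last step, note that $r\in5NJ$ and $V\ge1-\lambda$ imply $0\le r-rV\le2z_0\lambda=2\ell$, and hence $rV\in9NJ$.

Next, \eqref{mono} gives
\[
|f_2(r)|\le\delta\ell\,\sup\{b_r(z):z\in J,\ z<(1-\lambda)r\},
\]
an empty supremum being $0$. For such $z$ we have $r-z>\lambda r\ge\ell/2$. Every $y\in[z-\ell,z]$ therefore satisfies $r-y\le3(r-z)$ and $y\ge z/2$, so $b_r(y)\ge b_r(z)/3$. Since $[z-\ell,z]\subset3J$, it follows that $|f_2(r)|\le3\delta\Pr\{rV\in3J\}$. Hence $|\sigma f_2|\le3\delta\,\nu P(3J)$. Adding the two bounds and using $\delta\le\delta^{\gamma'}$ proves the lemma.
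\end{proof}

\begin{lemma}\label{l:interp}
If $\nu$ and $\pi$ are $(\frac12,M)$-regular, with $M$ depending only on $a$, then
\[
\dtv(\nu P,\pi)\le C\,[\dw(\nu,\pi)]^{a/(a+1)} .
\]
\end{lemma}

\begin{proof}
Write $\dw(\nu,\pi)=\eps^{a+1}$; we may assume $\eps>0$. Fix a set $S$ and put $u=P(\cdot,S)$. We must show that $|\nu u-\pi u|\le C\eps^a$. Applying \eqref{lip} to $\min\{1,(2-Q/r)_+\}$ and using \eqref{tail}, we obtain
\begin{equation}\label{tail2}
(\nu+\pi)(Q\le r)\le r^a+(2r)^a+4\eps^{a+1}/r\le Cr^a\qquad(r\ge\eps).
\end{equation}

Put $\tau=1/(10M)$. For $i\in\mathbb Z$, let
\[
x_i=(1+e^{-\tau i})^{-1},\qquad I_i=[x_{i-1},x_{i+1}],\qquad \ell_i=|I_i| .
\]
Then $\ell_i\le2\tau e^\tau x_i(1-x_i)$, so $3MI_i\subset(0,1)$. Moreover, $Q\asymp\ell_i\asymp e^{-\tau|i|}$ on $I_i$, and $Q\le C\ell_i$ on $3MI_i$. Let $\psi_i$ be the tent function supported on $I_i$ with peak $\psi_i(x_i)=1$. These functions sum to $1$ on $(0,1)$. By \eqref{holder}, the function $u_i=\psi_iu$, extended by zero, satisfies
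\begin{equation}\label{ui}
|u_i(x)-u_i(y)|\le C(|x-y|/\ell_i)^s\qquad(x,y\in\mathbb R).
\end{equation}

Suppose that $\ell_i\ge\eps$. Put $\delta=(\eps/\ell_i)^{1+s}$ and $v_i(x)=Eu_i(x+\delta\ell_iU)$, where $U$ is uniform on $[-1,1]$. Then $v_i$ vanishes outside $3I_i$, and \eqref{ui} gives
\[
\operatorname{Lip}(v_i)\le C\delta^{s-1}/\ell_i,\qquad |v_i-u_i|\le C\delta^s .
\]
Since $EU=0$, we also have
\[
\Bigl|\int_{-\infty}^x(v_i-u_i)\Bigr|
=\Bigl|E\int_x^{x+\delta\ell_iU}\bigl(u_i(y)-u_i(x)\bigr)\,dy\Bigr|
\le C\delta^{1+s}\ell_i .
\]
Thus $(v_i-u_i)/(C\delta^s)$ is $\delta$-oscillating on $3I_i$. Apply \eqref{lip} to $v_i$, and apply regularity and \eqref{tail2} to $v_i-u_i$. As $s+\frac12=a$, the result is
\[
|\nu u_i-\pi u_i|\le C\,\frac{\eps^{a+1}\delta^{s-1}}{\ell_i}+C\delta^{a}\ell_i^a
=C\eps^a\Bigl[\Bigl(\frac{\eps}{\ell_i}\Bigr)^{s^2}+\Bigl(\frac{\eps}{\ell_i}\Bigr)^{sa}\Bigr].
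\]
Because $\ell_i\asymp e^{-\tau|i|}$, the sum of these bounds over $\{i:\ell_i\ge\eps\}$ is at most $C\eps^a$. The remainder $u-\sum_{\ell_i\ge\eps}u_i$ takes values in $[0,1]$ and vanishes outside $\{Q\le C\eps\}$. By \eqref{tail2}, it also contributes at most $C\eps^a$.
\end{proof}

\begin{lemma}\label{l:early}
If $m\ge0$ is an integer with $ms<1$, then $\inf_{x\in[0,1]}\dw(P^m(x,\cdot),\pi)>0$.
\end{lemma}

\begin{proof}
For fixed noise, $X_m$ is a $4^m$-Lipschitz function of $x$, so the distance is continuous in $x$. By compactness, it suffices to show that $P^m(x,\cdot)\ne\pi$ for each $x$. This is clear for $x\in\{0,1\}$, so let $x\in(0,1)$.

Put $z_0=x$ and $z_{j+1}=Q(z_j)$. For $j\le m$ and small $\eta>0$, the event $G_j=\{V_1,\dots,V_j\ge1-\eta\}$ has probability at least $c\eta^{js}$. On this event, $|X_j-z_j|\le4^j\eta$. If $z_m\in(0,1)$, then $\pi$ gives mass $O(\eta)$ to the interval $[z_m-4^m\eta,z_m+4^m\eta]$, whereas $P^m(x,\cdot)$ gives it mass at least $c\eta^{ms}$. Since $ms<1$, the two laws differ.

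Otherwise $z_j=1/2$ for some $j<m$. On $G_j\cap\{V_{j+1}\ge1-\eta^2\}$ we have
\[
1-X_{j+1}\le(1-V_{j+1})+(1-2X_j)^2\le C\eta^2 .
\]
Since $Q(X_{i+1})\le4Q(X_i)$ for every $i$, this forces $Q(X_m)\le C\eta^2$. Hence
\[
\Pr\{Q(X_m)\le C\eta^2\}\ge c\eta^{js+2s}.
\]
By \eqref{tail}, the corresponding probability under $\pi$ is $O(\eta^{1+2s})$. Since $js<1$, the laws differ in this case too.
\end{proof}

\end{document}
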